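# An exact criterion for uniform strong jump inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvert, Frolov, Harizanov, Knight, McCoy, Soskova and Vatev, and later Maia, gave sufficient conditions for uniformly turning an $X'$-computable description of a structure into an $X$-computable copy with an $X'$-computable isomorphism. We give a necessary and sufficient condition, and a structure to which it applies although neither earlier theorem does. The corresponding index set is $\Pi^1_1$-complete. We also characterize the complete decidable model-complete theories all of whose countable models admit strong jump inversion.

## 1. Background and results

Languages are computable. We take them to be relational, replacing functions by their graphs. Structures are countably infinite, and copies have universe $\omega$. We write $\mathcal C'$ for the jump of the atomic diagram of $\mathcal C$, and $\operatorname{tp}_{\mathcal C}(\bar c)$ for the set of finitary **existential** formulas true of $\bar c$.

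A copy $\mathcal C$ is *low over $X$* if $\mathcal C'\le_T X'$. A structure admits *strong jump inversion* if, whenever it has a copy low over $X$, it has an $X$-computable copy.

### 1.1 Previous results

A $B_1$-type consists of the Boolean combinations of existential formulas true of some tuple.

**Theorem (Calvert et al. [1, Theorem 2.5]).** *A structure $\mathcal A$ admits strong jump inversion if:*

1. *there is a computable enumeration $R$ of a set of $B_1$-types including those realized in $\mathcal A$;*
2. *from a realized $B_1$-type $p(\bar u)$ and an existential $\varphi(\bar u,x)$ with $\exists x\varphi\in p$, one can compute a $B_1$-type containing $\varphi$ that is realized over every realization of $p$;*
3. *whenever $\mathcal A$ has a copy low over $X$, $X'$ computes a copy with an $R$-labeling, that is, a map sending each tuple to an $R$-index of its $B_1$-type.*

*Moreover, a copy with an $X'$-computable $R$-labeling is $X'$-isomorphic to an $X$-computable copy.*

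Maia [2] proved a second general theorem in 2026. There $X'$ supplies c.e. indices for the positive atomic types in an expansion of a structure with finite language. Under his "quantifier elimination and trash existence property" (QETP), he obtains, uniformly, an $X$-computable copy of the original structure and an $X'$-computable isomorphism. In a different direction, Montalbán [3] relates the low property of a class to the listability of its structural jumps.

Both [1] and [2] give only sufficient conditions. Both repair a misplaced element by giving it a type known in advance to be realized. In particular, for each tuple $\bar c$ they have:

> $(*)$ An arithmetical function sends each existential formula $\varphi(\bar u,x)$ satisfiable over $\bar c$ to a c.e. index of some $\operatorname{tp}(\bar c,a)$ containing $\varphi$.

In [1] the function is computable. In [2], $\emptyset'$ finds the trash formula, and the formulas $\varepsilon\tau$ enumerate the type it determines.

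### 1.2 The criterion

A *described structure* is a pair $(\mathcal C,Z)$ with $Z\in\omega^\omega$. For example, $Z$ may be $\mathcal C'$, an $R$-labeling, or Maia's assignment of c.e. indices.

A class $\mathbb K$ of described structures is *uniformly invertible* if from $e$ one can compute indices $i,j$ with the following property. Whenever $(\mathcal C,Z)\in\mathbb K$ and $Z=\Phi_e^{X'}$, the function $\Phi_i^X$ is the diagram of a structure $\mathcal B$, and $\Phi_j^{X'}$ is an isomorphism $\mathcal B\to\mathcal C$.

In the next two conditions, $(\mathcal C,Z)$ ranges over $\mathbb K$ and $Y=Z\oplus\emptyset'$.

**(L) Labels.** The structures in $\mathbb K$ all have the same existential theory, and there is a Turing functional $\Lambda$ such that $\Lambda^Y(\bar c)$ is always a c.e. index for $\operatorname{tp}_{\mathcal C}(\bar c)$.

**(C) Interactive completion.** There is an algorithm $\Gamma$ that wins every play of the following game. Its input is a tuple $\bar c$, the label $\Lambda^Y(\bar c)$, and an existential formula $\varphi_0(\bar u,x)$ satisfiable over $\bar c$. In round $n$ it must *announce*, by a c.e. index, a set $Q_n$ of existential formulas in $\bar u,x$ such that
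$$\varphi_n\in Q_n,\qquad Q_n\subseteq Q_{n-1}\ \text{ if } n>0 .$$
It must then do one of two things.

- *Ask* for a value $Y(k)$. It receives this value together with a new *challenge* $\varphi_{n+1}\in Q_n$, chosen by an adversary.
- *Stop* and name an element $a$.

It has no other access to $Y$. It wins if it stops in some round $n$ with $Q_n=\operatorname{tp}_{\mathcal C}(\bar c,a)$.

Thus $\Gamma$ may consult the description before it chooses a type, but each consultation lets the adversary change the formula to be completed.

**Theorem A.** *A class of described structures is uniformly invertible if and only if it satisfies (L) and (C).*

**Corollary.** *Let $\mathbb K$ be a class of described copies of $\mathcal A$ satisfying (L) and (C). Suppose that whenever $\mathcal A$ has a copy low over $X$, some $(\mathcal C,Z)\in\mathbb K$ has $Z\le_T X'$. Then $\mathcal A$ admits strong jump inversion, and every such $\mathcal C$ is $X'$-isomorphic to an $X$-computable copy.*

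The theorem of [1] is a special case in which the announcement never changes. Let $\mathbb K$ consist of the $R$-labeled copies. Let $\Lambda$ give an index for the existential part of $R_{Z(\bar c)}$, chosen so that $Z(\bar c)$ can be read off it. The algorithm $\Gamma$ obtains a type $q$ from (2). It keeps announcing the existential part of $q$ while it uses $Z\oplus\emptyset'$ to find $a$ with $R_{Z(\bar ca)}=q$.

By the necessity half of Theorem A, the hypotheses of any uniform theorem of this kind, including Maia's, imply (L) and (C).

### 1.3 Further results

Say that $\mathcal A$ admits *$\Delta_2$ inversion* if, for every $X$, every copy low over $X$ is $X'$-isomorphic to an $X$-computable copy. It admits *uniform* $\Delta_2$ inversion if $\{(\mathcal C,\mathcal C'):\mathcal C\cong\mathcal A\}$ is uniformly invertible.

**Theorem B.**

1. *There is a structure in a finite language that admits uniform $\Delta_2$ inversion, has no computable copy, and fails $(*)$.*
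2. *The index set of the computable structures admitting $\Delta_2$ inversion is $\Pi^1_1$-complete. The same holds for uniform $\Delta_2$ inversion.*

So the improvement on [1] and [2] is strict. Also, no arithmetical or even $\Sigma^1_1$ condition could replace ours.

For model-complete theories we characterize strong jump inversion itself, with no assumption of uniformity.

**Theorem C.** *Let $T$ be a complete, decidable, model-complete theory with infinite models. The following are equivalent.*

- (a) *The complete types of $T$ have a computable enumeration.*
- (b) *The class $\{(\mathcal C,\mathcal C'):\mathcal C\models T\}$ is uniformly invertible.*
- (c) *Every countable model of $T$ admits strong jump inversion.*

This extends the Marker–Miller theorem on differentially closed fields [4] to several commuting derivations (Corollary 5.1).

Finally, (L) is necessary even without uniformity, once finitely many parameters are named.

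**Theorem D.** *Suppose $\mathcal A$ admits $\Delta_2$ inversion. Then there are a tuple $\bar p$ and a c.e. set of pairs $(\psi,e)$, each $\psi$ a computable infinitary $\Sigma_2$ formula over $\bar p$, such that every tuple satisfies one of the formulas $\psi$, and $\mathcal A\models\psi(\bar c)$ implies $\operatorname{tp}_{\mathcal A}(\bar c)=W_e$.*

We use this to classify the linear orders and Boolean algebras that admit $\Delta_2$ inversion. We do not claim to characterize plain strong jump inversion for arbitrary structures.

## 2. Theorem A: sufficiency

Assume (L) and (C), with $\mathbb K$ nonempty. Fix a c.e. index for the common existential theory $P_0$. Let $(\mathcal C,Z)\in\mathbb K$ and $Z=\Phi_e^{X'}$. The limit lemma gives, uniformly, an $X$-computable sequence $Y_s$ converging pointwise to $Y$.

A *finite diagram* $D$ is a finite set of literals about a finite initial segment $\operatorname{dom}D$ of $\omega$, including the inequalities between its elements. For a tuple $\bar d$ from $\operatorname{dom}D$, possibly with repetitions, put
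$$D[\bar d](\bar u):=\exists (y_j)_{j\in\operatorname{dom}D}\Big(\bigwedge D(\bar y)\wedge\bigwedge_r u_r=y_{d_r}\Big).$$
Then $D[\bar d]\in\operatorname{tp}_{\mathcal C}(\bar c)$ exactly when some injection $\operatorname{dom}D\to\mathcal C$ makes $D$ true and sends $\bar d$ to $\bar c$.

A *constraint* is a pair $(\bar d,Q)$, where $Q$ is given by a c.e. index. The diagram $D$ *obeys* it if $D[\bar d]\in Q$. This is a c.e. condition.

**The program.** The following oracle program maintains a finite diagram $D$, tuples $\bar d,\bar c$, and a list of constraints. Initially $D,\bar d,\bar c$ are empty and the only constraint is $(\emptyset,P_0)$. Cycle $i=0,1,\dots$ has three parts.

- (a) Compute $\ell=\Lambda^Y(\bar c\,i)$.
- (b) Search for $D^*\supseteq D$ and $b\in\operatorname{dom}D^*$ such that $i\in\operatorname{dom}D^*$, $D^*$ decides the first $i$ atomic sentences, $D^*$ obeys all listed constraints, and $D^*[\bar d\,b]\in W_\ell$. Replace $D,\bar d,\bar c$ by $D^*,\bar d\,b,\bar c\,i$. Then list $(\bar d,W_\ell)$.
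- (c) Run $\Gamma$ on $(\bar c,\ell,D[\bar d\,i])$. When it announces $Q_n$, list $(\bar d\,i,Q_n)$. When it asks a question, query the oracle, and then give $\Gamma$ the answer together with the current $D[\bar d\,i]$ as its challenge. When it stops with $a$, replace $\bar d,\bar c$ by $\bar d\,i,\bar c\,a$.

**Running it from $X$.** At stage $s$, check the oracle answers in the current run against $Y_s$. If one disagrees, return to the earliest such query and answer it by $Y_s$. This restores everything to its state at that query, **except $D$**, which keeps its present value. If none disagrees, execute one more machine step, answering any query by $Y_s$.

**Verification.** Call a step *final* if it is never undone. Suppose all steps of the current run are final. If the next step is not a query, it is executed at once and is final. If it is a query, it is redone only finitely often, and its last execution is final and has the correct answer. So the final steps form an infinite run with correct answers. Non-final steps can alter $D$ only while this run waits at a query.

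The diagram changes only in (b), where all listed constraints are checked. Hence:

> (I) If a constraint is listed initially or by a final step, and $D$ obeys it at that moment, then $D$ obeys it forever.

We show by induction that the final run completes every cycle, that its constraints are obeyed when listed, and that the following holds at the start of each cycle.

> (II) The list contains $(\bar d,\operatorname{tp}_{\mathcal C}(\bar c))$. Every listed constraint has the form $(\bar d{\restriction}r,Q)$ with $Q\supseteq\operatorname{tp}_{\mathcal C}(\bar c{\restriction}r)$.

This is true initially. Part (a) ends with a correct label, by (L).

At the start of (b), by (I) and (II), some injection $h:\operatorname{dom}D\to\mathcal C$ makes $D$ true and sends $\bar d$ to $\bar c$. Extend $h$ injectively to a sufficiently long initial segment, with $i$ in its range. Let $b=h^{-1}(i)$, and form $D^*$ by adding the required literals as they hold under $h$. By (II), this pair meets all the demands of (b). So the search halts. Whichever pair it finds, the new constraint is obeyed and (II) is preserved.

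In (c), the first challenge is satisfiable over $\bar c$, because $D[\bar d]\in\operatorname{tp}_{\mathcal C}(\bar c)$. No query occurs between reading $\varphi_n=D[\bar d\,i]$ and announcing $Q_n$. Since $\varphi_n\in Q_n$, the new constraint is obeyed when listed. By (I), the next challenge lies in $Q_n$. The final run therefore gives a legal play, which ends with
$$\operatorname{tp}_{\mathcal C}(\bar c,a)=Q_n\subseteq\dots\subseteq Q_0 .$$
This restores (II) and completes the induction.

The diagrams $D$ increase, are all satisfiable in $\mathcal C$, and eventually decide every atomic sentence. Their union is the diagram of an $X$-computable structure $\mathcal B$. By (I) and (II), each final assignment $\bar d\mapsto\bar c$ is a partial isomorphism from $\mathcal B$ to $\mathcal C$. After cycle $i$ it has $i$ in both its domain and its range. The union of these assignments is thus an isomorphism. It is the limit of the assignments at stages $s$, so it is $X'$-computable. Everything is uniform in $e$. ∎

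## 3. Theorem A: necessity

### 3.1 Approximations

An *approximation* is a finite or infinite sequence of rows, row $s$ being an element of $\omega^s$. An infinite approximation *approximates $Z$* if its rows converge pointwise to $Z$. For $\tau\in\omega^{<\omega}$, write $\rho\ge_\tau\sigma$ if $\rho$ extends $\sigma$ and every new row is compatible with $\tau$. If $\tau\subset Z$, every finite $\sigma$ extends to some $X\ge_\tau\sigma$ approximating $Z$: append the rows $Z{\restriction}s$.

Let $\mathbb K$ be uniformly invertible, and let $(\mathcal C,Z)\in\mathbb K$. A single index computes the limit of $X$ from $X'$. So fixed functionals give, for every $X$ approximating $Z$, an $X$-computable structure $\mathcal B^X$ and an $X'$-computable isomorphism $f^X:\mathcal B^X\to\mathcal C$. By the uniform limit lemma there are total computable functions $F,G$, independent of $(\mathcal C,Z)$, with
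$$f^X(b)=\lim_tF(X{\restriction}t,b),\qquad (f^X)^{-1}(a)=\lim_tG(X{\restriction}t,a).$$
We apply them to tuples coordinatewise.

Say that a finite $\rho$ *forces* $\varphi(\bar d)$ if the part of the diagram computed from $\rho$ in $|\rho|$ steps witnesses the existential statement $\varphi(\bar d)$. Forcing is preserved under extension. Also, $\mathcal B^X\models\varphi(\bar d)$ if and only if some initial segment of $X$ forces it. Define the uniformly c.e. sets
$$V(\sigma,\tau,\bar d)=\{\varphi:\text{some finite }\rho\ge_\tau\sigma\text{ forces }\varphi(\bar d)\}.$$

**Lemma 3.1.** *Suppose $\tau\subset Z$, and $f^X(\bar d)=\bar c$ for all $X\ge_\tau\sigma$ approximating $Z$. Then $V(\sigma,\tau,\bar d)=\operatorname{tp}_{\mathcal C}(\bar c)$.*

*Proof.* If $\rho\ge_\tau\sigma$ forces $\varphi(\bar d)$, extend $\rho$ to such an $X$ and apply $f^X$. Conversely, if $\mathcal C\models\varphi(\bar c)$, then any such $X$ has an initial segment extending $\sigma$ that forces $\varphi(\bar d)$. ∎

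**Lemma 3.2.** *Suppose $\rho_{n+1}\ge_{\tau_n}\rho_n$ for all $n$, where $\tau_n\subset Z$ and $|\tau_n|\to\infty$. Then each $F(\cdot,b)$ and each $G(\cdot,a)$ changes value only finitely often along $\bigcup_n\rho_n$.*

*Proof.* If the union is infinite, it approximates $Z$. ∎

### 3.2 Labels

By Lemma 3.1, every structure in $\mathbb K$ has existential theory $V(\emptyset,\emptyset,\emptyset)$.

Given $\bar c$, use $Z\oplus\emptyset'$ to search for $\sigma$ and $\tau\subset Z$ such that $G(\rho,\bar c)$ has a constant value $\bar d$ on all $\rho\ge_\tau\sigma$. Such a pair exists. Otherwise we could change $G(\cdot,\bar c)$ repeatedly, using $\tau_n=Z{\restriction}n$, contrary to Lemma 3.2.

By Lemma 3.1, $V(\sigma,\tau,\bar d)=\operatorname{tp}_{\mathcal C}(\bar c)$. Let $\Lambda^Y(\bar c)$ be an index for this set from which $\sigma,\tau,\bar d$ can be recovered. This proves (L).

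### 3.3 Completion

The algorithm $\Gamma$ reads $\sigma,\tau,\bar d$ from the label. It finds $b$ and $\rho\ge_\tau\sigma$ such that $\rho$ forces $\varphi_0(\bar d,b)$. These exist because $\varphi_0$ is satisfiable over $\bar c$.

From now on $\rho$ and $\tau$ are variables. We only replace $\rho$ by a $\ge_\tau$-extension, and $\tau$ by a longer initial segment of $Z$. So $V(\rho,\tau,\bar d\,b)$ can only shrink, and $f^X(\bar d)=\bar c$ remains true for all $X\ge_\tau\rho$ approximating $Z$.

To make an *ordinary query*, $\Gamma$ announces $V(\rho,\tau,\bar d\,b)$ and asks its question. It then immediately extends $\rho$ to force the new challenge of $\bar d\,b$.

The algorithm repeats the following three steps.

**Step 1.** Put $a=F(\rho,b)$. By ordinary queries, lengthen $\tau$ and compute $\Lambda^Y(\bar c\,a)$. This gives an index for $P=\operatorname{tp}_{\mathcal C}(\bar c,a)$.

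**Step 2.** Write down an index for the following oracle-free computation, called the *test*.

List the existential formulas in $\bar u,x$ as $\chi_0,\chi_1,\dots$, each infinitely often, and put $\rho^0=\rho$. Suppose $\rho^j$ is defined. If $\chi_j$ has not entered $P$ within $j$ steps and $\rho^j$ does not force $\chi_j(\bar d,b)$, put $\rho^{j+1}=\rho^j$. Otherwise search simultaneously for:

- (α) some $\rho^*\ge_\tau\rho^j$ with $F(\rho^*,b)\ne a$;
- (β) the appearance of $\chi_j$ in $P$, together with some $\rho^{j+1}\ge_\tau\rho^j$ forcing $\chi_j(\bar d,b)$.

If (α) succeeds first, the test halts with output $\rho^*$. If (β) succeeds first, it continues.

One of the searches must succeed. Indeed, if (α) has no solution, Lemma 3.1 gives $V(\rho^j,\tau,\bar d\,b)=P$. The formula $\chi_j$ lies in one of these two sets, hence in both.

Let $Q$ consist of the formulas forced of $\bar d\,b$ by some $\rho^j$, together with all of $V(\rho^*,\tau,\bar d\,b)$ if the test halts. We can compute a c.e. index for $Q$. It contains the latest challenge and is contained in $V(\rho,\tau,\bar d\,b)$. Moreover:

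- If the test halts, then $Q=V(\rho^*,\tau,\bar d\,b)$, because $\rho^*$ extends every $\rho^j$.
- If the test does not halt, then $Q=P$, because (β) eventually succeeds for each member of either set.

**Step 3.** Announce $Q$ and ask $\emptyset'$ whether the test halts. If it does not, announce $Q$ again and stop with $a$. If it does, replace $\rho$ by $\rho^*$, extend it to force the new challenge, and return to Step 1.

All these announcements are legal, and if $\Gamma$ stops, it wins. In each pass that returns to Step 1, the string $\tau$ grows and $F(\cdot,b)$ changes value. By Lemma 3.2 there are only finitely many such passes. This proves (C), and Theorem A. ∎

## 4. Proof of Theorem B

Effectively list the computable infinitary $\Sigma_1$ formulas as $\theta_n(x_0,\dots,x_{n-1})$, allowing dummy variables. Let $J(\mathcal C)(n)$ be the truth value of $\theta_n(0,\dots,n-1)$ in $\mathcal C$. We need a standard form of the jump inversion theorem of Soskova–Soskov and Montalbán [5].

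**Lemma 4.1.** *If $J(\mathcal C)\le_T X'$, then $\mathcal C$ is $X'$-isomorphic to a copy low over $X$.*

*Proof.* Build a bijection $g:\omega\to\mathcal C$ by finite injective extensions. At step $e$, ask whether some extension makes $\Phi_e(e)$ converge with the pulled-back diagram as oracle. Take such an extension if there is one, and then put $e$ into the range. The question is a computable $\Sigma_1$ formula about the current tuple. So $J(\mathcal C)$ computes both $g$ and the jump of the pullback. ∎

### 4.1 The structures

Let $O$ be a computable linear order with universe $\omega$. Adjoin a top $\top$ and a bottom $\bot$. For $\alpha\ne\bot$, let $\alpha[m]$ be the $O$-largest member of $\{0,\dots,m\}$ strictly below $\alpha$, or $\bot$ if there is none.

A word $h_1h_2\cdots$ in the alphabet $\{*,-,0,1\}$ operates a stack. Initially the stack has one entry, the *root*, with position $0$ and rank $\top$. The letter $h_n$ acts as follows.

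- The blank $*$ does nothing.
- The letter $-$ pops the top entry, unless it is the root.
- A bit $v$ does nothing if the top entry has rank $\bot$. If the top entry has rank $\alpha\ne\bot$, it pushes an entry with position $n$, bit $v$ and rank $\alpha[m]$. Here $m$ is the number of earlier letters equal to $*$ or $-$.

We name entries by their positions. A stack *agrees with* $w\in2^\omega$ if, whenever an entry lies directly above entry $j$, its bit is $w(j)$. Let $S_w$ be the set of eventually blank infinite words whose final stack agrees with $w$ and has top rank $\bot$.

Every finite word extends to a member of $S_w$: pop down to the root, and then push the correct bits. The number $m$ is constant during these pushes, so the ranks reach $\bot$. Since $\top[m]\ne\bot$, we also have:

> (†) The final stack of a word in $S_w$ that begins with $k$ blanks reveals $w(j)$ for some $j>k$. Every value $w(j)$ is revealed by some word in $S_w$.

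For the second statement with $j\ge1$, start pushing after $j-1$ blanks.

Given reals $\bar w=(w_i)_{i\in\omega}$, let $\mathcal M(O,\bar w)$ be an equivalence structure with classes $K_i$ whose elements carry words. The words in $K_i$ are exactly those of $S_{w_i}$, each occurring infinitely often. Unary predicates specify the $n$th letter of each element's word.

All these structures satisfy one decidable theory. It says that each element has exactly one letter in each position, that there are infinitely many classes, and that every class has infinitely many elements whose words extend any given finite word. This theory has effective quantifier elimination, by the usual one-point extension argument. So the type of a tuple is uniformly computable from its equalities, equivalences and words.

For any copy $\mathcal C$, the oracle $\mathcal C'$ finds each element's word as a finite object, by asking whether nonblank letters remain. Thus (L) holds, with labels that encode these data. By (†), $\mathcal C'$ also computes the real $w$ attached to any given class.

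To obtain a finite language, replace the predicates by an $\omega$-chain attached to each element that spells its word. Copies and isomorphisms pass uniformly computably between the two versions. So this change affects neither form of $\Delta_2$ inversion.

**Lemma 4.2.** *If $O$ is a well-order, then $\mathcal M(O,\bar w)$ admits uniform $\Delta_2$ inversion.*

*Proof.* We verify (C). Eliminate quantifiers from $\varphi_0$. If an entry of $\bar c$ satisfies it, announce the resulting type and stop.

Otherwise find a *place* and a finite word $t$ such that every $x\notin\bar c$ in that place whose word extends $t$ satisfies $\varphi_0$. A place is either the class of a specified entry of $\bar c$, or "a class not meeting $\bar c$".

For a set $H$ of infinite words, let $Q(H)$ consist of the existential formulas whose quantifier-free equivalents would hold of a new element in this place carrying some word of $H$. For an entry $j$ of the stack of $t$, let $H(t,j)$ be the set of infinite extensions of $t$ that never pop $j$. A formula mentions only finitely many letters, so $Q(H(t,j))$ is uniformly computable.

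Start with $j=0$ and repeat the following.

1. Keep announcing $Q(H(t,j))$ while using the oracle to find $w(j)$. Here $w$ is the real of a class $K$ in the chosen place, and $K$ is fixed during the first pass.
2. Extend $t$, without popping $j$, so that it guarantees the latest challenge. Pop until $j$ is on top, and append the bit $w(j)$. Let $j$ now be the new top entry.
3. If $j$ has rank $\bot$, leave the loop.

The announced sets decrease, and each contains the latest challenge. The stack up to $j$ always agrees with $w$. The ranks of the successive entries $j$ strictly decrease, so the loop ends.

At that point $t{*}{*}\cdots\in S_w$. Keep announcing the type $Q(\{t{*}{*}\cdots\})$ while searching for an element of $K\setminus\bar c$ with this word, and then stop. Theorem A now applies. ∎

### 4.2 Proof of Theorem B(1)

Let $O=\omega$. By diagonalization, choose $w$ whose graph has no infinite arithmetical subset. Let $\mathcal M=\mathcal M(O,(w,w,\dots))$.

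By Lemma 4.2, $\mathcal M$ admits uniform $\Delta_2$ inversion. It has no computable copy, because the jump of any copy computes $w$.

Suppose $(*)$ held for the empty tuple. Apply it to the formulas "the word of $x$ begins with $k$ blanks". We obtain an arithmetical sequence of words in $S_w$, and their final stacks are arithmetical too. By (†), they give an infinite arithmetical subset of the graph of $w$, a contradiction. This argument applies equally to the finite-language version. ∎

### 4.3 Proof of Theorem B(2)

Both properties are $\Pi^1_1$. Copies can be presented as pullbacks along permutations of $\omega$. The only set quantifiers are then universal ones, over $X$ and the permutation.

Let $\mathcal A_O=\mathcal M(O,\bar w)$, where $\bar w$ computably lists each real of finite support infinitely often. This structure is computable uniformly in $O$. Being a well-order is $\Pi^1_1$-complete. By Lemma 4.2, it remains to show that $\mathcal A_O$ does not admit $\Delta_2$ inversion when $O$ is ill-founded.

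Let $I$ be the set of ranks with an infinite descending sequence below them. Then $\top\in I$, $\bot\notin I$, and $I$ is upward closed. If $\alpha\in I$, then $\alpha[m]\in I$ for all large $m$. Fix $X\ge_T I$.

Uniformly in $X$, list pairs $(\mathcal B_e,F_e)$ of a partial $X$-computable diagram and a total $X$-computable function. Arrange that every pair of an $X$-computable structure and a total $X'$-computable function occurs as $(\mathcal B_e,\lim_sF_e(\cdot,s))$.

We build a copy $\mathcal C$ on $\omega\times\omega$, with the columns as classes. The odd columns receive each real of finite support infinitely often. Column $2e$ receives $w=\lim_s w^s$, defined as follows. Put $a_e=(2e,0)$.

At stage $s$, let $k$ be the last stage $\le s$ at which $F_e(a_e,\cdot)$ changed, or $0$ if there is none. Run $s$ steps of a fixed search in $\mathcal B_e$. It looks first for an element $b$ equivalent to $F_e(a_e,s)$ whose word begins with $k$ blanks, and then for the successive letters of $b$.

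If $b$ has been found, consider the stack of the part of its word found so far. Let $j$ be the highest entry with rank in $I$. If there is an entry directly above $j$ and its bit is $0$, let $w^s$ be the characteristic function of $\{j\}$. In all other cases let $w^s$ be identically zero.

*The limit exists.* Suppose first that $k\to\infty$. A fixed $j\ge1$ is not on the stack once $k\ge j$. For large $k$, any entry directly above the root has rank in $I$. So the limit is zero.

Suppose instead that $k$ stabilizes. If $b$ is never found, the limit is zero. Otherwise we are reading a single word. Fix an entry $j$ with rank in $I$. Between two pushes directly onto $j$ there is a pop, so $m$ increases. Hence only finitely many entries pushed directly onto $j$ have rank outside $I$. Each stays on the stack for a single interval of time, so $w^s(j)$ converges. For all other $j$, the value $w^s(j)$ is eventually $0$.

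Each $w^s$ has at most one nonzero value, so the same holds for $w$. Thus $\mathcal C\cong\mathcal A_O$. The oracle $X'$ computes the reals of all columns uniformly, and so can assign the words to the elements as finite objects. By quantifier elimination, and since $\emptyset'\le_T X'$, we get $J(\mathcal C)\le_T X'$.

Suppose $\mathcal A_O$ admitted $\Delta_2$ inversion. By Lemma 4.1, some $\lim_sF_e(\cdot,s)$ would be an isomorphism $\mathcal C\to\mathcal B_e$. For this $e$, the number $k$ stabilizes, $b$ is found, and the word of $b$ lies in $S_w$.

The final stack of this word has top rank $\bot$. So its highest entry $j$ with rank in $I$ has an entry directly above it, with some bit $v$. Agreement with $w$ gives $w(j)=v$. The construction gives $w(j)=1-v$. This is a contradiction. ∎

## 5. Proof of Theorem C

Since $T$ is decidable and model complete, each formula is effectively equivalent to an existential one. So every model uniformly computes its own elementary diagram.

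**(a)⇒(b).** Let $(R_m)$ be the enumeration. The statement "$\bar c$ realizes $R_m$" is $\Pi^0_1$ in $\mathcal C$, so $\mathcal C'$ finds such an $m$. This gives (L), with labels that encode $m$.

For (C) we use a diagonalization familiar from constructions of decidable prime models; compare [6]. Let $p$ be the complete type of $\bar c$. Start with $\theta=\varphi_0$ and go through all formulas $\chi(\bar u,x)$. Conjoin $\chi$ or $\neg\chi$ to $\theta$, keeping $\exists x\theta\in p$. On the $m$th occasion when both choices are possible, choose $\chi$ if and only if $\chi\notin R_m$.

This computes a complete type $q$ of $T$. If there were infinitely many free choices, $q$ would differ from every $R_m$. So there are only finitely many, and some $\theta$ isolates $q$ over $p$. Since $\exists x\theta\in p$, the type $q$ is realized over $\bar c$. Keep announcing its existential part while using $\mathcal C'$ to find a realization, and then stop. Theorem A gives (b).

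This argument shows that conditions (2) and (3) of [1] are automatic under (a).

**(b)⇒(c)** is immediate.

**(c)⇒(a).** First, every type $p$ of $T$ is computable. Otherwise, take a model $\mathcal C$ realizing $p$. Friedberg jump inversion with cone avoidance gives $X$ with $\mathcal C'\le_T X'$ and $p\not\le_T X$. By (c), $X$ computes a copy of $\mathcal C$, and hence computes $p$, a contradiction.

By the Jockusch–Soare low basis theorem, the universal partial computable $\{0,1\}$-valued function has a low total $\{0,1\}$-valued extension $U$. The columns of $U$ include all computable sets. For each column and each arity, build a complete type by following the column whenever this is consistent with $T$ and the earlier choices. This gives a $U$-computable enumeration of all types of $T$.

Morley [7] proved that a complete theory whose types have a computable enumeration has a decidable saturated model. Relativizing to $U$, the countable saturated model of $T$ has a low copy. By (c), it has a computable copy. That copy is decidable, and the types of its tuples give (a). ∎

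**Corollary 5.1.** *For every $m\ge1$, every countable differentially closed field of characteristic $0$ with $m$ commuting derivations admits uniform $\Delta_2$ inversion, and hence strong jump inversion.*

*Proof.* The theory $\mathrm{DCF}_{0,m}$ is complete and decidable and eliminates quantifiers [8]. We enumerate its types using the ascending chain condition, as Marker did for $m=1$ (see [9]).

Start with any consistent finite system of differential polynomial equations over $\mathbb Q$. Go through all differential polynomials $g$ in the same variables, adding $g\ne0$ if this is consistent and $g=0$ otherwise. This uniformly computes a complete type.

By the Ritt–Raudenbush basis theorem, the equations in any type $p$ follow from finitely many of them. If we start with those, every choice agrees with $p$, by induction. So all types are listed, and Theorem C applies. ∎

## 6. Theorem D and two classifications

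**Proof of Theorem D.** We combine §3 with the method of generic copies of Ash–Knight–Manasse–Slaman and Chisholm.

For a bijection $g:\omega\to\mathcal A$, let $\mathcal A_g$ be the pullback. The string $J(\mathcal A_g){\restriction}n$ depends only on $\gamma=g{\restriction}n$; call it $\tau_\gamma$. Consider the space of pairs $(g,X)$ such that $X$ approximates $J(\mathcal A_g)$, with basic open sets
$$[\gamma,\sigma]=\{(g,X):g\supset\gamma,\ X\ge_{\tau_\gamma}\sigma\}.$$
This is a Baire space. Given countably many dense open sets, meet them by successive extensions, while making $g$ onto and $X$ infinite.

Suppose $\mathcal A$ admits $\Delta_2$ inversion. By Lemma 4.1, for each $(g,X)$ there are a functional $\Phi$ and a total computable $G$ such that $\Phi^X$ is the diagram of a structure and $a\mapsto\lim_tG(X{\restriction}t,a)$ is an isomorphism from $\mathcal A_g$ onto it. There are countably many pairs $(\Phi,G)$, and each works on a Borel set. So one pair works on a comeager subset of some $[\gamma_0,\sigma_0]$. Define forcing and $V$ from this $\Phi$, as in §3. Let $\bar p=\gamma_0$.

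Take any $\sigma\ge_{\tau_{\gamma_0}}\sigma_0$, any binary string $\tau$ with $|\tau|\ge|\gamma_0|$, and any tuple $\bar n$ of numbers below $|\tau|$. Let $\psi(\bar u)$ be the conjunction of:

1. $G(\rho,\bar n)=G(\sigma,\bar n)$ for all $\rho\ge_\tau\sigma$;
2. there is an injective tuple $\gamma\supseteq\gamma_0$ with $\tau_\gamma=\tau$ and $\gamma(\bar n)=\bar u$.

The first is a $\Pi^0_1$ statement of arithmetic, so it can be written as a computable conjunction of truth values. The second is computable $\Sigma_2$ over $\bar p$. Pair $\psi$ with an index for $V(\sigma,\tau,G(\sigma,\bar n))$.

Suppose $\psi(\bar c)$ holds, with witness $\gamma$. For each $\rho\ge_\tau\sigma$, the set $[\gamma,\rho]$ contains a point at which $(\Phi,G)$ works. Using these points in the proof of Lemma 3.1 gives $V(\sigma,\tau,G(\sigma,\bar n))=\operatorname{tp}_{\mathcal A}(\bar c)$.

Finally, given $\bar c$, choose $\gamma\supseteq\gamma_0$ and $\bar n$ with $\gamma(\bar n)=\bar c$. If $\bar c$ satisfied no $\psi$, then every extension of $(\gamma,\sigma_0)$ would have a further extension changing $G(\cdot,\bar n)$. Then $G(\cdot,\bar n)$ would diverge on a comeager subset of $[\gamma,\sigma_0]$, a contradiction. ∎

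Frolov proved that linear orders with a finite bound on their successor chains admit $\Delta_2$ inversion (see [10] and [1, §3.1]). The next result shows that there are few other examples.

**Corollary 6.1.** *A linear order admits $\Delta_2$ inversion if and only if removing finitely many points splits it into intervals each of which either has a finite bound on its successor chains or has type $\omega$, $\omega^*$ or $\omega+\omega^*$.*

*Proof.* The existential type of a tuple is computable from its ordering and the sizes of the gaps it determines. Moving the tuple in an order-preserving way, without enlarging any finite gap, preserves the universal formulas true of it.

*Necessity.* Take $\bar p$ from Theorem D. Let $K$ be a gap of $\bar p$ with arbitrarily long successor chains. Suppose that $a<b$ divide $K$ into three infinite parts. Take $\psi$ true of $(a,b)$, and witnesses $\bar v$ for one of its disjuncts.

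Among the gaps that $a,b,\bar v$ determine in $K$, the first infinite one lies left of $a$ and the last lies right of $b$. Only finitely many points of $K$ lie before the first or after the last, so the remaining part of $K$ has arbitrarily long successor chains. Move the points of the tuple that lie between these two gaps onto consecutive points of such a chain.

No finite gap grows, so $\psi$ holds of the new pair. But the new pair bounds a finite interval, so it has a different existential type. This is a contradiction.

Hence, after removing at most one point, $K$ consists of intervals that no point divides into two infinite parts. An infinite interval of this kind has type $\omega+n$, $n+\omega^*$ or $\omega+\omega^*$. Removing finitely many more points gives the stated form.

*Sufficiency.* Name the removed points. In a piece with bound $N$, a gap is infinite if and only if it has more than $N$ points. In the other pieces, $\mathcal C'$ finds each point's finite distance from one end. So $\mathcal C'$ computes all gap sizes, which gives (L).

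For (C), strengthen $\varphi_0$ so that it either identifies $x$ with a given point, or puts $x$ in a specified gap with lower bounds on the sizes of its two sides. In a finite gap, choose any admissible position. In an infinite gap of a bounded piece, make both sides infinite. In the other infinite gaps, put $x$ at an admissible finite distance from the left end, or from the right end in type $\omega^*$. In each case the resulting type is realized, so we can announce it and search for a realization. ∎

A *1-atom* of a Boolean algebra is an infinite element that is not the join of two disjoint infinite elements.

**Corollary 6.2.** *A Boolean algebra admits $\Delta_2$ inversion if and only if its unit is a finite join of atoms, 1-atoms and atomless elements.*

*Proof.* Such an algebra has a computable copy. For any copy $\mathcal C$, the oracle $\mathcal C'$ builds an isomorphism to it from finitely many parameters, by matching atoms and using back-and-forth on the atomless part (compare McCoy [11]).

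Conversely, take $\bar p$ from Theorem D. Let $r$ be an atom of the finite subalgebra generated by $\bar p$. It suffices to show that if $r$ bounds infinitely many atoms, then $r$ is a 1-atom.

Suppose instead that $r=a\vee b$ with $a,b$ disjoint and infinite. Take $\psi$ true of $(a,b)$, with witnesses $\bar v$. The subalgebra generated by $\bar p,a,b,\bar v$ partitions $r$ into finitely many pieces. Choose one infinite piece. Replace each of the others by an atom below $r$, and let the chosen piece take the rest of $r$.

No finite piece grows, so universal formulas are preserved and $\psi$ holds of the new pair. But one member of that pair is now finite, so its existential type has changed. This is a contradiction. ∎
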